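\documentclass[journal,final,onecolumn,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ks}{\kappa^{\star}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{On the Fundamental Limits of Noisy Recovery of Linear Codes: Leveraging Erasure Performance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much the performance of an arbitrary linear code under random erasures guarantees about its performance under random errors. The answer is a number $\ks$: the worth of one noisy sample, measured in noiseless samples, for the worst linear code. For the $q$-ary symmetric channel, $\ks$ is at most the normalized capacity $C$. The previous lower bound is the cutoff rate, which is smaller by a factor of order $\log q$ at fixed noise. We settle the problem for large alphabets by proving that $\ks/C\to1$ as $q\to\infty$, uniformly in the noise level. At a fixed error probability $\theta$, matching bounds give the second term as well: $\ks=(1-\theta)(1-(1+o(1))\log\log q/\log q)$. For every alphabet and noise level, $\ks$ is at least $C/2$ and strictly exceeds the cutoff rate. For binary codes we determine $\ks$ within a factor $0.922$, compared with $0.721$ before. The achievability proof applies a Chernoff bound conditionally on a genie-selected set of entries, and complements it with an inequality for Gallager's functional. The converse uses a long code with repeated symbols. No assumption is made on length, rate, symmetry or minimum distance.
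\end{abstract}

\section{Introduction}
\label{sec:intro}
\IEEEPARstart{M}{any} inference problems ask for a vector in a known linear space, given a random and noisy sample of its entries. Examples include decoding a linear code, recovering vertex labels from pairwise differences, and completing a matrix whose rows obey known linear relations. Without noise, recovery is a question about the rank of a random submatrix. With noise it is much harder to analyze. One would therefore like a general rule that converts a noiseless guarantee into a noisy one.

A rule of this kind appears in the work of Ahn, Elmahdy, Mohajer and Suh on matrix completion~\cite{ahn}. Within a cluster of users, each column of their rating matrix is an MDS codeword over $\F_q$ whose symbols are repeated across groups. Entries are sampled with probability $p$ and corrupted with probability $\theta$. A Chernoff bound shows that every entry on which a competing matrix differs from the truth contributes about $pI$ to the error exponent, where
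\begin{align}
I=\Big(\sqrt{1-\theta}-\sqrt{\theta/(q-1)}\Big)^2 .
\label{eq:I}
\end{align}
The minimum distance of the code then determines the threshold. When the groups are known, noise thus acts as a thinning of the sample by the factor $I$.

In coding theory the same question has been pursued for \emph{all} linear codes. It gained importance when Kudekar et al.~\cite{kudekar} proved that Reed--Muller, BCH and other symmetric codes achieve capacity on erasure channels. Samorodnitsky~\cite{sam} showed that erasure performance alone gives a guarantee against errors. H\k{a}z\l{}a, Samorodnitsky and Sberlo~\cite{hss} improved the thinning factor to the cutoff rate of the channel, and Abawonse, H\k{a}z\l{}a and O'Donnell~\cite{aho} extended this to every finite field. These are the best general bounds that we know of. At fixed $\theta$, the normalized cutoff rate tends to $0$ as $q$ grows, while the normalized capacity tends to $1-\theta$. Hence even the order of the optimal factor was undetermined.

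In this paper we extend the thinning principle to arbitrary linear codes and find the optimal factor for large alphabets.

\subsection{Related Works}
\subsubsection{Connection to Inequalities for Noisy Functions}
The works~\cite{sam,hss,aho} bound a norm of a noisy function by norms of its conditional expectations on random sets of coordinates. The optimal constants are known for norm exponents at least $2$~\cite{hss,aho}. These inequalities control the weight enumerator, and the Bhattacharyya union bound then gives the cutoff rate. We reuse the weight-enumerator inequality as Lemma~\ref{lm:weight}. The coordinate-by-coordinate argument of Lemma~\ref{lm:gallager} is modeled on this line of work. We apply it to the functional of Gallager~\cite{gallager} and Arimoto~\cite{arimoto}, with exponents below $2$.

\subsubsection{Results for Particular Classes of Codes}
Reed--Muller codes achieve capacity on binary symmetric channels~\cite{rp,as}, by arguments that use their special structure. Over large alphabets, Luby and Mitzenmacher~\cite{lm} gave erasure-like decoders for sparse-graph codes. Rudra and Uurtamo~\cite{ru} showed that a code over a large alphabet corrects a fraction of random errors close to its relative minimum distance. For linear codes, we replace the relative distance by the erasure threshold. The latter can be close to $1$ even when the former tends to $0$.

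\subsubsection{Connection to Recovery from Pairwise Measurements}
Abbe et al.~\cite{abbs} and Chen, Suh and Goldsmith~\cite{csg} studied the recovery of vertex labels from noisy differences along the edges of a graph. For general graphs, their conditions involve expansion or cut parameters. Our results give the sharp threshold for every graph sequence when the noise level is fixed and the alphabet grows.

\subsection{Main Contributions}
We prove that the optimal thinning factor is asymptotic to the capacity as $q\to\infty$, uniformly over noise levels. At fixed noise we also determine its second-order term. That term has order $\log\log q/\log q$, whereas the corresponding term of the capacity has order $1/\log q$.

For each fixed alphabet we determine the factor within a factor of $2$, and for $q=2$ within $8\%$. We do not determine its exact value for a fixed $q$. Our lower bound exceeds the cutoff rate for all $q$ and $\theta$. All results concern maximum likelihood decoding, and we make no claim about running time.

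\subsection{Notation}
Logarithms are natural unless a base is shown. We write $[n]=\{1,\ldots,n\}$, and $\ind{\cdot}$ is an indicator. A vector $x$ has support $\supp x$ and restriction $x_S$ to a set $S$. A \emph{$\lambda$-random subset} of a set contains each element independently with probability $\lambda$. Shannon entropy $H$ is measured in nats.

\subsection{Paper Outline}
Section~\ref{sec:form} defines the problem, Section~\ref{sec:main} states the results, and Section~\ref{sec:interp} discusses their consequences. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, and Section~\ref{sec:concl} lists what remains open. The lemmas are proved in the appendices.

\section{Problem Formulation}
\label{sec:form}
Let $q$ be a prime power, let $\cC\subseteq\F_q^n$ be a linear code, and let $X$ be uniform on $\cC$. We use the observation model of~\cite{ahn}. The entries in a $p$-random subset $\Omega\subseteq[n]$ are observed independently through the channel
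\begin{align}
W(y|a)=\begin{cases}1-\theta,&y=a,\\ \theta/(q-1),&y\neq a,\end{cases}
\end{align}
and $Y_i=*$ for $i\notin\Omega$. Let $P_e(\cC;p,\theta)$ be the smallest probability of failing to recover $X$ from $Y$. The noiseless problem is the case $\theta=0$. In the noisy problem we assume $0<\theta<1-1/q$.

Fix $q$ and $\theta$. Call $\kappa\in(0,1]$ \emph{admissible} if, for every sequence of linear codes $\cC_j$ over $\F_q$ and every sequence $p_j\in(0,1]$,
\begin{align}
P_e(\cC_j;\kappa p_j,0)\to0\quad\Longrightarrow\quad P_e(\cC_j;p_j,\theta)\to0 .
\label{eq:adm}
\end{align}
A positive number below an admissible one is admissible. The \emph{optimal sample efficiency} $\ks=\ks(q,\theta)$ is the supremum of the admissible numbers. For $p_j=1$, condition~\eqref{eq:adm} says that reliability on the erasure channel of normalized capacity $\kappa$ implies reliability on $W$.

With $I$ as in~\eqref{eq:I}, the Bhattacharyya parameter of $W$ is $Z=\sum_y\sqrt{W(y|0)W(y|1)}=1-I$. The normalized capacity and cutoff rate are
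\begin{align}
C=1+\frac{(1-\theta)\log(1-\theta)+\theta\log\frac{\theta}{q-1}}{\log q},
\qquad
R_0=1-\frac{\log(1+(q-1)Z)}{\log q}.
\end{align}
Our bounds involve two more quantities. For every $q$, let
\begin{align}
\kappa_1=\max_{1/q\le\mu\le1-\theta}\ \frac{1-\theta-\mu}{1-\mu}\cdot\frac{\log(q\mu)}{\log q}.
\label{eq:k1}
\end{align}
For $q=2$, let
\begin{align}
\kappa_2=\max_{1/2\le\alpha\le2/3}\ \min\{1-Z_\alpha(\theta),\,1-h_\alpha(\theta)\},
\label{eq:k2}
\end{align}
where
\begin{align*}
Z_\alpha(\theta)=\theta^\alpha(1-\theta)^{1-\alpha}+\theta^{1-\alpha}(1-\theta)^\alpha,
\qquad
h_\alpha(\theta)=\frac{\log_2(\theta^\alpha+(1-\theta)^\alpha)}{1-\alpha}.
\end{align*}

\section{Main Results}
\label{sec:main}
\begin{theorem}[Optimal Sample Efficiency]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For all $q$ and $\theta$, we have $C/2\le\kappa_1\le\ks\le\min\{C,I\}$ and $\kappa_1>R_0$.
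\item[(b)] As $q\to\infty$, the ratio $\ks/C$ tends to $1$ uniformly over $0<\theta<1-1/q$.
\item[(c)] For fixed $\theta\in(0,1)$ and $q\to\infty$,
\begin{align}
\ks=(1-\theta)\left(1-(1+o(1))\frac{\log\log q}{\log q}\right).
\label{eq:second}
\end{align}
\item[(d)] For $q=2$ and all $\theta$, we have $c_0I\le\kappa_2\le\ks\le I$, where
\begin{align}
c_0=\frac{1}{\log2}\left(1-\frac1{4\log2}\right)=0.9223\ldots
\end{align}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}[Proof outline]
Full proofs are in Sections~\ref{sec:ach} and~\ref{sec:conv}. As in~\cite{ahn}, we bound the chance that a competitor beats the truth by a product of Chernoff factors. For a general code, the sum of these products may be dominated by atypical noise patterns. We therefore condition first on a random set $T$ of uncorrupted samples. Its density is tuned so that every entry outside $T$ has conditional Chernoff factor exactly $1$, as an erased entry does. The union bound becomes a weight enumerator on $T$, which the noiseless problem controls. This gives $\kappa_1$.

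The bound $\kappa_1$ approaches $C$ when $q(1-\theta)$ is large. For noisier channels and for binary codes, we instead turn noisy entries into noiseless or erased ones, one at a time, inside Gallager's functional.

The converse uses a code whose symbols are repeated across groups, as in~\cite{ahn}. Here the outer code is long and the group size $\ell$ does not grow with it. Three choices of $\ell$ give the three upper bounds.
\end{IEEEproof}

Theorem~\ref{thm:main} concerns the worst code. The next result determines the threshold of each individual code sequence, and lets the alphabet grow at any speed relative to the length.

\begin{theorem}[Threshold of an Arbitrary Code]
\label{thm:inst}
Fix $\theta,\epsilon\in(0,1)$. Let $\cC_j$ be a linear code over $\F_{q_j}$, where $q_j\to\infty$, and let $p_j\in(0,1]$. If
\begin{align}
P_e\big(\cC_j;(1-\epsilon)(1-\theta)p_j,0\big)\to0,
\end{align}
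then $P_e(\cC_j;p_j,\theta)\to0$. Conversely, if $P_e(\cC_j;p_j,\theta)\to0$, then $P_e(\cC_j;(1-\theta)p_j,0)\to0$.
\end{theorem}

\begin{remark}
\label{rem:bms}
Every binary memoryless symmetric channel is a binary symmetric channel with a random crossover probability $\theta\in[0,1/2]$ known to the receiver~\cite{mct}. The achievability in (d) extends to these channels, with the minimum in~\eqref{eq:k2} replaced by its expectation over $\theta$. The resulting factor is at least $c_0(1-Z)$, where $Z$ is the Bhattacharyya parameter of the channel.
\end{remark}

\section{Information-Theoretic Interpretation of the Results}
\label{sec:interp}
\subsection{Alphabet Size}
The upper bounds describe three ways in which noise is more harmful than erasure.

\subsubsection{Capacity-Limited Regime}
With $\ell=1$, a noisy sample carries only $C\log q$ nats. This forces $\ks\le C$, and Theorem~\ref{thm:main}(b) shows that it is the only first-order obstacle for large $q$.

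\subsubsection{Distance-Limited Regime}
With large $\ell$, errors come from rare groups in which one wrong symbol beats the truth. This is the mechanism in~\cite{ahn}, and it forces $\ks\le I$. For binary codes no other obstacle can cost more than a further $8\%$.

\subsubsection{Ambiguity-Limited Regime}
Suppose that exactly one of the $\ell$ copies of a symbol is uncorrupted. An erasure decoder would know the symbol. The noisy decoder typically sees $\ell$ equally plausible values and loses $\log\ell$ nats. Taking $\ell$ slightly below $\log q$ produces the $\log\log q$ in~\eqref{eq:second}. Since $C=1-\theta-O(1/\log q)$ and $I=1-\theta-O(q^{-1/2})$, we get $\ks<\min\{C,I\}$ for fixed $\theta$ and large $q$.

\subsection{Pairwise Measurements on an Arbitrary Graph}
Orient the edges of a connected graph and give its vertices labels in $\F_q$. The vectors of differences along the edges form a linear code. Noiseless samples determine the codeword exactly when the sampled edges connect all vertices. By Theorem~\ref{thm:inst}, as $q\to\infty$, the threshold for recovering the labels up to a common shift is the connectivity threshold divided by $1-\theta$. No regularity or expansion is needed.

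\subsection{Benefit over the Cutoff Rate}
A linear code sequence of rate $R$ that achieves capacity on the erasure channel, in block error, is reliable on $W$ whenever $R<\ks$. The earlier condition was $R<R_0$. At fixed $\theta$ we have $R_0\sim\log(1/\theta)/\log q$, so the gain is of order $\log q$.

For $q=2$, the ratio $R_0/I$ tends to $1/(2\log2)=0.721\ldots$ as $\theta\to1/2$, while $\kappa_2/I\ge c_0$ always. The following table evaluates~\eqref{eq:k2} at the stated $\alpha$, to three decimals.
\begin{center}
\begin{tabular}{c|c|c|c}
$\theta$ & earlier bound $R_0$ & new bound & upper bound $I$\\ \hline
$0.01$ & $0.738$ & $0.787$ \ ($\alpha=0.58$) & $0.801$\\
$0.06$ & $0.439$ & $0.503$ \ ($\alpha=0.61$) & $0.525$\\
$0.25$ & $0.100$ & $0.124$ \ ($\alpha=0.63$) & $0.134$
\end{tabular}
\end{center}
Thus every binary linear code sequence of rate $1/2$ that achieves erasure capacity corrects $6\%$ random errors. The guarantee of~\cite{hss} is $4.49\%$.

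\section{The Achievability Proof}
\label{sec:ach}
\subsection{The Structure of the Noiseless Problem}
For $S\subseteq[n]$, let $k(S)=\dim\{c\in\cC:c_S=0\}$. Given $X_S$, the codeword is uniform on a set of size $q^{k(S)}$. For a $\lambda$-random subset $S$ of $[n]$, put
\begin{align}
F(\lambda)=\P[k(S)>0],\qquad K(\lambda)=\E\,k(S).
\end{align}
Both functions are nonincreasing, and $F(\lambda)\le2P_e(\cC;\lambda,0)$. The increment
\begin{align}
\Delta_i(S)=k(S\setminus\{i\})-k(S\cup\{i\})
\label{eq:Delta}
\end{align}
equals $1$ if some codeword vanishes on $S\setminus\{i\}$ but not at $i$, and equals $0$ otherwise. In particular, it is nonincreasing in $S$.

For $T\subseteq[n]$, let $d_T(u)=\E\,k(S)$, where $S$ is a $(1-u)$-random subset of $T$. Then $d_T'(u)=\sum_{i\in T}\E\Delta_i(S)$, so $d_T$ is nondecreasing and convex.

\subsection{The Auxiliary Lemmas}
The first lemma turns a small failure probability into a small expected dimension. It is a threshold argument in the spirit of Tillich and Z\'emor~\cite{tz}, but it needs no lower bound on the minimum distance.

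\begin{lemma}
\label{lm:dim}
If $0<\lambda<\lambda'\le1$ and $F(\lambda)<1$, then
\begin{align}
K(\lambda')\le\frac{F(\lambda)}{(1-F(\lambda))\log(\lambda'/\lambda)}.
\end{align}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:dim}.\end{IEEEproof}

For $\mu\in(1/q,1-\theta)$, define the following numbers in $(0,1)$:
\begin{align}
g=\frac{1-\theta-\mu}{1-\mu},\qquad z=\frac{1-\mu}{(q-1)\mu},\qquad
\nu=\frac{\log(1+(q-1)z)}{\log q}=\frac{\log(1/\mu)}{\log q}.
\label{eq:param}
\end{align}
The objective in~\eqref{eq:k1} is $g(1-\nu)$. Let $A_T=\sum_{c\in\cC}z^{|T\cap\supp c|}$ be the weight enumerator on $T$. The next lemma is the conditional Chernoff bound.

\begin{lemma}
\label{lm:genie}
If $T$ is a $gp$-random subset of $[n]$, then $P_e(\cC;p,\theta)\le\E\min\{1,A_T-1\}$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:genie}.\end{IEEEproof}

The following inequality is due to~\cite{hss} for $q=2$ and to~\cite{aho} in general. We include its short proof.

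\begin{lemma}
\label{lm:weight}
For every $T\subseteq[n]$, we have $\log A_T\le d_T(\nu)\log q$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:weight}.\end{IEEEproof}

We next compare $\kappa_1$ with the capacity and the cutoff rate.

\begin{lemma}
\label{lm:rect}
We have $\kappa_1\ge C/2$ and $\kappa_1>R_0$. If $U=\log(q(1-\theta))>1$, then
\begin{align}
\kappa_1\ge\left(1-\frac1U\right)\left(1-\frac{\log U}{U}\right)C .
\end{align}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:rect}.\end{IEEEproof}

For the second method, let $\rho\in(0,1]$ and $\alpha=1/(1+\rho)$. Call $\kappa\in[0,1]$ \emph{$\rho$-feasible} if every nonnegative vector $(m_a)_{a\in\F_q}$ satisfies
\begin{align}
\sum_{y}\Big(\sum_a m_aW(y|a)^\alpha\Big)^{1+\rho}
\le\Big(\sum_am_a^{1+\rho}\Big)^{\kappa}\Big(\sum_am_a\Big)^{(1+\rho)(1-\kappa)} .
\label{eq:feas}
\end{align}
By homogeneity it suffices to check probability vectors. Decreasing $\kappa$ preserves feasibility. This single-entry condition controls every code.

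\begin{lemma}
\label{lm:gallager}
If $\kappa$ is $\rho$-feasible, then $P_e(\cC;p,\theta)\le H(X|Y)\le K(\kappa p)\log q$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:gallager}.\end{IEEEproof}

The last two lemmas verify~\eqref{eq:feas}. Define $\gamma>0$ by $W(y|a)=(1+\gamma\ind{y=a})/(q+\gamma)$, so that $1+\gamma=(q-1)(1-\theta)/\theta$.

\begin{lemma}
\label{lm:noisy}
Fix $\gamma_0>0$ and $\epsilon\in(0,1)$. For all sufficiently large $q$ and all $\gamma\in(0,\gamma_0]$, the number $(1-\epsilon)C$ is $\rho$-feasible with $\rho=(\log q)^{-1/2}$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:noisy}.\end{IEEEproof}

\begin{lemma}
\label{lm:binary}
Let $q=2$ and $\alpha\in[1/2,2/3]$. Then $\min\{1-Z_\alpha(\theta),1-h_\alpha(\theta)\}$ is $\rho$-feasible. For $\alpha=1-1/(4\log2)$, this minimum is at least $c_0I$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:binary}.\end{IEEEproof}

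\subsection{The Achievability Proof of Theorem~\ref{thm:main}}
Suppose that some $\kappa_0\in(0,1]$ satisfies
\begin{align}
P_e(\cC;p,\theta)\le K(\kappa_0p)\log_2q\quad\text{for all }\cC\text{ and }p.
\label{eq:goal}
\end{align}
For $0<\kappa<\kappa_0$ and $F(\kappa p)<1$, Lemma~\ref{lm:dim} then gives
\begin{align}
P_e(\cC;p,\theta)\le\frac{\log_2q}{\log(\kappa_0/\kappa)}\cdot\frac{F(\kappa p)}{1-F(\kappa p)} .
\label{eq:finite}
\end{align}
Hence every such $\kappa$ is admissible, and $\ks\ge\kappa_0$. By Lemma~\ref{lm:gallager}, every feasible number satisfies~\eqref{eq:goal}.

\emph{Part (a).} For $A\ge1$ we have $\min\{1,A-1\}\le\log_2A$. Lemmas~\ref{lm:genie} and~\ref{lm:weight} therefore give
\begin{align}
P_e(\cC;p,\theta)\le\E\,d_T(\nu)\,\log_2q=K\big(g(1-\nu)p\big)\log_2q .
\end{align}
The maximum in~\eqref{eq:k1} is attained at an interior point, so~\eqref{eq:goal} holds with $\kappa_0=\kappa_1$. Lemma~\ref{lm:rect} supplies the other lower bounds in (a).

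\emph{Part (b).} Fix $\epsilon\in(0,1)$. By Lemma~\ref{lm:rect}, there is $M$ such that $\ks\ge(1-\epsilon)C$ whenever $q(1-\theta)\ge M$. If $q(1-\theta)<M$ and $q\ge2M$, then $\theta>1/2$ and $\gamma<2M$. Lemma~\ref{lm:noisy} with $\gamma_0=2M$ covers all these values of $\theta$ at once for large $q$.

\emph{Part (c).} For large $q$, take $\mu=1/\log q$ in~\eqref{eq:k1}. Then
\begin{align}
\ks\ge\left(1-\theta-\frac1{\log q}\right)\left(1-\frac{\log\log q}{\log q}\right),
\end{align}
which is the lower bound in~\eqref{eq:second}.

\emph{Part (d).} Lemma~\ref{lm:binary} gives $\ks\ge\kappa_2\ge c_0I$. The extension in Remark~\ref{rem:bms} is proved at the end of Appendix~\ref{app:gallager}.\hfill$\blacksquare$

\subsection{The Achievability Proof of Theorem~\ref{thm:inst}}
We need a version of~\eqref{eq:finite} without the factor $\log_2q$. Put $u=\epsilon/3$ and $\mu=u(1-\theta)$, so that $g\ge(1-u)(1-\theta)$. For large $q$ we have $\mu>1/q$ and $\nu\le u$.

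If $k(T)=0$, convexity gives $d_T(\nu)\le(\nu/u)d_T(u)$. Lemma~\ref{lm:weight} then yields
\begin{align}
\min\{1,A_T-1\}\le\frac{\log_2(1/\mu)}{u}\,d_T(u).
\end{align}
This also holds if $k(T)\ge1$, because then $d_T(u)\ge1$. Averaging over $T$ and using Lemma~\ref{lm:genie}, we obtain
\begin{align}
P_e(\cC;p,\theta)\le\frac{\log_2(1/\mu)}{u}\,K\big((1-2u)(1-\theta)p\big).
\end{align}
The prefactor does not depend on $q$. Lemma~\ref{lm:dim} with $\lambda=(1-\epsilon)(1-\theta)p$ shows that the right side tends to $0$ along the given sequence.\hfill$\blacksquare$

\section{The Converse Proof}
\label{sec:conv}
\subsection{The Auxiliary Lemmas}
Send a uniform symbol $V\in\F_q$ through $W$ independently $\ell$ times, with outputs $Y_1,\ldots,Y_\ell$. Let
\begin{align}
e_\ell=\frac{H(V|Y_1,\ldots,Y_\ell)}{\log q}.
\end{align}
Under noiseless sampling at rate $\kappa$, the corresponding quantity is $(1-\kappa)^\ell$. An outer code turns any gap between the two into a violation of~\eqref{eq:adm}.

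\begin{lemma}
\label{lm:outer}
For every $\ell\ge1$, we have $\ks\le1-e_\ell^{1/\ell}$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:outer}.\end{IEEEproof}

The next lemma bounds $e_\ell$ for long groups and for groups of moderate size.

\begin{lemma}
\label{lm:group}
For fixed $q$ and $\theta$, we have $\liminf_{\ell\to\infty}e_\ell^{1/\ell}\ge Z$. For $\ell^2<q$,
\begin{align}
e_\ell\ge\left(1-\frac{\ell^2}{q}\right)\theta^\ell\,(1+\xi),
\qquad\text{where}\quad \xi=\frac{(1-\theta)\,\ell\log\ell}{\theta\log q}.
\label{eq:el}
\end{align}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:group}.\end{IEEEproof}

\subsection{The Converse Proof of Theorem~\ref{thm:main}}
\subsubsection{Failure Proof for the Capacity-Limited Regime}
Since $e_1=1-C$, Lemma~\ref{lm:outer} gives $\ks\le C$. This is the upper bound in (b).

\subsubsection{Failure Proof for the Distance-Limited Regime}
Letting $\ell\to\infty$ in Lemmas~\ref{lm:outer} and~\ref{lm:group} gives $\ks\le1-Z=I$. Parts (a) and (d) are now proved.

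\subsubsection{Failure Proof for the Ambiguity-Limited Regime}
Fix $\theta$ and take $\ell=\lceil\log q/(\log\log q)^2\rceil$. As $q\to\infty$, we have $\log\ell\sim\log\log q$, $\xi\to0$ and $\ell^2/q=o(\xi)$. Applying $x^{1/\ell}\ge1+(\log x)/\ell$ to~\eqref{eq:el} gives
\begin{align}
e_\ell^{1/\ell}\ge\theta\left(1+(1+o(1))\frac{\xi}{\ell}\right)
=\theta+(1-\theta+o(1))\frac{\log\log q}{\log q}.
\end{align}
Lemma~\ref{lm:outer} now gives the upper bound in~\eqref{eq:second}.\hfill$\blacksquare$

\subsection{The Converse Proof of Theorem~\ref{thm:inst}}
The channel $W$ copies its input with probability $1-\theta q/(q-1)$, and otherwise outputs an independent uniform symbol. Telling the decoder which samples were copied can only help it. Since $1-\theta q/(q-1)\le1-\theta$, we get $P_e(\cC;p,\theta)\ge P_e(\cC;(1-\theta)p,0)$.\hfill$\blacksquare$

\section{Conclusion}
\label{sec:concl}
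Over large alphabets, a linear code that withstands an erasure channel also withstands a symmetric error channel of asymptotically the same capacity. At fixed noise, the worst-case loss in normalized capacity is $(1-\theta+o(1))\log\log q/\log q$. Over any alphabet, the loss is at most a factor of $2$.

The exact value of $\ks$ for fixed $q$ remains open. For binary codes we conjecture that $\ks=I$, so that the factor found in~\cite{ahn} would suffice for every binary linear code. Another open problem is to obtain such a comparison for recovering a single linear function of the codeword.

\begin{thebibliography}{99}
\bibitem{ahn} J.~Ahn, A.~Elmahdy, S.~Mohajer, and C.~Suh, ``On the fundamental limits of matrix completion: Leveraging hierarchical similarity graphs,'' arXiv:2109.05408, 2021.
\bibitem{kudekar} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.
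\bibitem{sam} A.~Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020.
\bibitem{hss} J.~H\k{a}z\l{}a, A.~Samorodnitsky, and O.~Sberlo, ``On codes decoding a constant fraction of errors on the BSC,'' \emph{Proc. STOC}, 2021.
\bibitem{aho} O.~S. Abawonse, J.~H\k{a}z\l{}a, and R.~O'Donnell, ``Generalized Samorodnitsky noisy function inequalities, with applications to error-correcting codes,'' arXiv preprint, 2025.
\bibitem{gallager} R.~G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, no.~1, 1965.
\bibitem{arimoto} S.~Arimoto, ``Information measures and capacity of order $\alpha$ for discrete memoryless channels,'' in \emph{Topics in Information Theory}. North-Holland, 1977.
\bibitem{rp} G.~Reeves and H.~D. Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~2, 2024.
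\bibitem{as} E.~Abbe and C.~Sandon, ``A proof that Reed--Muller codes achieve Shannon capacity on symmetric channels,'' \emph{Proc. FOCS}, 2023.
\bibitem{lm} M.~Luby and M.~Mitzenmacher, ``Verification-based decoding for packet-based low-density parity-check codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~1, 2005.
\bibitem{ru} A.~Rudra and S.~Uurtamo, ``Two theorems on list decoding,'' \emph{Proc. APPROX-RANDOM}, 2010.
\bibitem{abbs} E.~Abbe, A.~S. Bandeira, A.~Bracher, and A.~Singer, ``Decoding binary node labels from censored edge measurements: Phase transition and efficient recovery,'' \emph{IEEE Trans. Netw. Sci. Eng.}, vol.~1, no.~1, 2014.
\bibitem{csg} Y.~Chen, C.~Suh, and A.~J. Goldsmith, ``Information recovery from pairwise measurements,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.
\bibitem{mct} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
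\bibitem{tz} J.-P. Tillich and G.~Z\'emor, ``Discrete isoperimetric inequalities and the probability of a decoding error,'' \emph{Combin. Probab. Comput.}, vol.~9, no.~5, 2000.
\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{ps} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}. Springer, 1976, Part Five, Ch.~1.
\bibitem{ct} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lm:dim}}
\label{app:dim}
We may assume $K(\lambda')>0$. Then $K$ and $F$ are positive on $[\lambda,\lambda']$. Let $S$ be a $u$-random subset of $[n]$, with $u\in[\lambda,\lambda']$. The increments~\eqref{eq:Delta} lie in $\{0,1\}$, and $K'(u)=-\sum_i\E\Delta_i(S)$. The Efron--Stein inequality~\cite{blm} gives
\begin{align}
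\Var k(S)\le u(1-u)\sum_i\E\Delta_i(S)^2\le-uK'(u).
\end{align}
By Cauchy--Schwarz, $K(u)^2\le F(u)\,\E k(S)^2\le F(\lambda)\,\E k(S)^2$. Hence $\Var k(S)\ge K(u)^2(1-F(\lambda))/F(\lambda)$, and so
\begin{align}
\frac{d}{du}\frac1{K(u)}\ge\frac{1-F(\lambda)}{F(\lambda)}\cdot\frac1u .
\end{align}
Integrating from $\lambda$ to $\lambda'$ and using $1/K(\lambda)>0$ proves the claim.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:genie}}
\label{app:genie}
The maximum likelihood decoder picks a codeword with the most agreements with $Y$. We count ties as errors. By linearity and the symmetry of $W$, we may assume $X=0$. For $a\ne0$, put
\begin{align}
w_i(a)=z^{\ind{Y_i=0}-\ind{Y_i=a}} .
\end{align}
Since $z<1$, a codeword $c\ne0$ has at least as many agreements as $0$ exactly when $\prod_{i\in\supp c}w_i(c_i)\ge1$.

From~\eqref{eq:param},
\begin{align}
1-\theta-g=\frac{\theta\mu}{1-\mu}=\frac{\theta}{(q-1)z}>0 .
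\label{eq:balance}
\end{align}
Place each observed and uncorrupted entry in $T$ independently with probability $g/(1-\theta)$. Then $T$ is a $gp$-random subset of $[n]$, and the $Y_i$ are independent given $T$. The set $T$ is used only in the analysis.

For $i\in T$ we have $w_i(a)=z$. Outside $T$, the value $w_i(a)$ differs from $1$ only if $Y_i\in\{0,a\}$. By~\eqref{eq:balance},
\begin{align}
\E\big[(w_i(a)-1)\ind{i\notin T}\big]
=p\left[(1-\theta-g)(z-1)+\frac{\theta}{q-1}\Big(\frac1z-1\Big)\right]=0 .
\end{align}
Thus $\E[w_i(a)\mid i\notin T]=1$, and
\begin{align}
\E\Big[\prod_{i\in\supp c}w_i(c_i)\,\Big|\,T\Big]=z^{|T\cap\supp c|}.
\end{align}
Markov's inequality and a union bound over $c\ne0$ show that the error probability given $T$ is at most $\min\{1,A_T-1\}$. Now average over $T$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:weight}}
\label{app:weight}
Let $S$ be a $(1-z)$-random subset of $T$. A codeword $c$ vanishes on $S$ with probability $z^{|T\cap\supp c|}$, so $A_T=\E\,q^{k(S)}$.

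Order the elements of $T$, and let $M_j=\E_{\le j}\log\E_{>j}\,q^{k(S)}$. Here the outer expectation deletes each of the first $j$ elements with probability $\nu$, and the inner one deletes each remaining element with probability $z$. Then $M_0=\log A_T$ and $M_{|T|}=d_T(\nu)\log q$. It suffices to prove $M_{j-1}\le M_j$.

Fix the status of the first $j-1$ elements. Let $a$ and $b$ be the values of $\E_{>j}\,q^{k(S)}$ when element $j$ is kept and deleted, respectively. By~\eqref{eq:Delta}, $1\le b/a\le q$. The function $s\mapsto\log(1-z+ze^s)$ is convex and agrees with $\nu s$ at $s=0$ and $s=\log q$. Taking $s=\log(b/a)$ gives
\begin{align}
\log((1-z)a+zb)\le(1-\nu)\log a+\nu\log b .
\end{align}
Averaging over the first $j-1$ elements gives $M_{j-1}\le M_j$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:rect}}
\label{app:rect}
Substitute $s=\log(q\mu)\in[0,U]$, and regard $g$ as the function $g(s)=1-\theta/(1-e^s/q)$. It is nonnegative, decreasing and concave on $[0,U]$. The divergence of Bernoulli$(1-\theta)$ from Bernoulli$(\mu)$ equals $C\log q$ at $\mu=1/q$ and vanishes at $\mu=1-\theta$. Its derivative in $\mu$ is $-g/\mu$. Therefore
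\begin{align}
C\log q=\int_0^Ug(s)\,ds,\qquad \kappa_1\log q=\max_{0\le s\le U}s\,g(s).
\label{eq:area}
\end{align}
At a maximizer $s_*\in(0,U)$ we have $g'(s_*)=-g(s_*)/s_*$. Concavity gives $g(s)\le g(s_*)(2-s/s_*)$. The positive part of this line has integral $2s_*g(s_*)$ over $s\ge0$, so $C\le2\kappa_1$.

Suppose $U>1$. Since $g\le1-\theta$, equation~\eqref{eq:area} gives $C\log q\le(1-\theta)U$. The choice $\mu=(1-\theta)/U$ has $s=U-\log U$ and $g\ge(1-\theta)(1-1/U)$. This proves the displayed bound of the lemma.

Finally, choose $\mu$ so that $z=\sqrt{\theta/((q-1)(1-\theta))}$, which is the Chernoff weight used in~\cite{ahn}. This is allowed because $z$ ranges over $(\theta/((q-1)(1-\theta)),1)$. By~\eqref{eq:balance}, $g=(1-\theta)(1-z)$. Hence $g(1-z)=I$, that is, $Z=gz+(1-g)$. Strict concavity of $x\mapsto\log(1+(q-1)x)$ gives $1-R_0>g\nu+(1-g)$. Thus $R_0<g(1-\nu)\le\kappa_1$.\hfill$\blacksquare$

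\section{Proof of Lemma~\ref{lm:gallager}}
\label{app:gallager}
For disjoint sets $S,N\subseteq[n]$, define
\begin{align}
\Psi(S,N)=\frac1{|\cC|}\sum_{v\in\F_q^S}\ \sum_{y\in\F_q^N}
\bigg(\sum_{x\in\cC:\,x_S=v}\ \prod_{j\in N}W(y_j|x_j)^\alpha\bigg)^{1+\rho}.
\end{align}
This is Gallager's functional when $S$ is observed without noise, $N$ is observed with noise, and the rest is erased.

Let $i\in N$ and $N'=N\setminus\{i\}$. For fixed $v$ and $y_{N'}$, apply~\eqref{eq:feas} to
\begin{align*}
m_a=\sum_{x\in\cC:\,x_S=v,\ x_i=a}\ \prod_{j\in N'}W(y_j|x_j)^\alpha .
\end{align*}
Summing over $(v,y_{N'})$ and using H\"older's inequality gives
\begin{align}
\log\Psi(S,N)\le\kappa\log\Psi(S\cup\{i\},N')+(1-\kappa)\log\Psi(S,N').
\label{eq:step}
\end{align}
The map $x\mapsto x_S$ has $|\cC|q^{-k(S)}$ nonempty fibers on $\cC$, each of size $q^{k(S)}$. Hence $\Psi(S,\varnothing)=q^{\rho k(S)}$. For a fixed sample set $\Omega$, iterating~\eqref{eq:step} yields
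\begin{align}
\log\Psi(\varnothing,\Omega)\le\rho\,\E\,k(S)\log q,
\label{eq:iter}
\end{align}
where $S$ is a $\kappa$-random subset of $\Omega$.

Let $\pi_Y$ be the posterior law of $X$, and let $H_\alpha(\pi)=(1-\alpha)^{-1}\log\sum_x\pi(x)^\alpha$ be the R\'enyi entropy. It satisfies $H_\alpha(\pi)\ge H(\pi)$ because $\alpha<1$. Since $(1+\rho)(1-\alpha)=\rho$, Jensen's inequality gives
\begin{align}
\log\Psi(\varnothing,\Omega)=\log\E\big[e^{\rho H_\alpha(\pi_Y)}\,\big|\,\Omega\big]\ge\rho\,\E[H(\pi_Y)\mid\Omega].
\end{align}
Combining this with~\eqref{eq:iter} and averaging over $\Omega$ gives $H(X|Y)\le K(\kappa p)\log q$. The bound on $P_e$ follows from
\begin{align}
1-\max_x\pi(x)\le-\log\max_x\pi(x)\le H(\pi).
\label{eq:peH}
\end{align}
This proves the lemma.

For Remark~\ref{rem:bms}, fix $\alpha$ and condition also on the independent crossover probabilities $\theta_i$. By Lemma~\ref{lm:binary}, step~\eqref{eq:step} holds at entry $i$ with $\kappa(\theta_i)=\min\{1-Z_\alpha(\theta_i),1-h_\alpha(\theta_i)\}$. The endpoint cases $\theta_i\in\{0,1/2\}$ follow by continuity. After averaging, $S$ is a $p\,\E\kappa(\theta_1)$-random subset of $[n]$, so~\eqref{eq:goal} holds with $\kappa_0=\E\kappa(\theta_1)$. The bound $c_0(1-Z)$ follows because the Bhattacharyya parameter of the channel is the average of those of its components.\hfill$\blacksquare$

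\section{Proof of Lemma~\ref{lm:noisy}}
\label{app:noisy}
Let $m$ be a probability vector, and put $t=(1+\gamma)^\alpha-1\in(0,\gamma]$. The left side of~\eqref{eq:feas} equals
\begin{align}
\frac1{q+\gamma}\sum_y(1+tm_y)^{1+\rho}=1-\frac1{q+\gamma}\sum_yG(m_y),
\qquad G(x)=1+\gamma x-(1+tx)^{1+\rho}.
\label{eq:G}
\end{align}
Set $b=\rho(1+\rho)t^2/2$ and $\beta=1/(1+\gamma_0)$. We have $G(0)=G(1)=0$, and $2b\beta\le-G''\le2b$ on $[0,1]$. It follows that
\begin{align*}
G(x)\ge b\beta x(1-x),\qquad G(x)\ge G'(0)x-bx^2,\qquad b\beta\le G'(0)\le b .
\end{align*}
With $\sigma=\sum_ym_y^2$, these bounds give
\begin{align}
\sum_yG(m_y)\ge G'(0)\max\{\beta(1-\sigma),\ 1-\sigma/\beta\}.
\label{eq:twobounds}
\end{align}

Let $L=-\log\sum_ym_y^{1+\rho}$ and $B=\rho\log q=\sqrt{\log q}$. Then $L\le B$ by convexity, and $L\le\log(1/\sigma)$ because $\rho\le1$. Take $q$ so large that $\delta=e^{-\sqrt B}/\beta<1$ and $\beta B\ge1+\sqrt B$. We claim that
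\begin{align}
\sum_yG(m_y)\ge(1-\delta)\,G'(0)\,L/B .
\label{eq:GL}
\end{align}
If $\sigma\le e^{-\sqrt B}$, this follows from the second bound in~\eqref{eq:twobounds} and $L\le B$. Otherwise, $\sigma\log(1/\sigma)\le1-\sigma$ gives
\begin{align*}
L\le\log(1/\sigma)\le(1-\sigma)(1+\log(1/\sigma))\le(1-\sigma)\beta B,
\end{align*}
and the first bound in~\eqref{eq:twobounds} applies.

By~\eqref{eq:G}, \eqref{eq:GL} and $1-x\le e^{-x}$, inequality~\eqref{eq:feas} holds for every $\kappa\in[0,1]$ with
\begin{align}
\kappa\le\frac{(1-\delta)\,G'(0)}{\rho\,(q+\gamma)\log q}.
\label{eq:kbound}
\end{align}
It remains to compare this with $C$. Let $J(x)=(1+x)\log(1+x)-x$. Then $J(x)/x^2=\int_0^1\frac{1-v}{1+xv}\,dv$ is decreasing. By Taylor's formula,
\begin{align}
G'(0)=(1+t)^{1+\rho}-1-(1+\rho)t
=\rho(1+\rho)t^2\int_0^1\frac{1-v}{(1+tv)^{1-\rho}}\,dv
\ge\rho J(t)\ge\rho\,\frac{t^2}{\gamma^2}J(\gamma).
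\end{align}
The mean value theorem gives $t/\gamma\ge\alpha(1+\gamma_0)^{\alpha-1}$, which tends to $1$ as $q\to\infty$. Also, $\log(1+\gamma/q)\ge\gamma/(q+\gamma)$ gives
\begin{align}
C\log q=\frac{(1+\gamma)\log(1+\gamma)}{q+\gamma}-\log\Big(1+\frac\gamma q\Big)\le\frac{J(\gamma)}{q+\gamma}.
\end{align}
Since $\delta\to0$, the right side of~\eqref{eq:kbound} is at least $(1-o(1))C$, uniformly over $\gamma\in(0,\gamma_0]$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:binary}}
\label{app:binary}
We use Descartes' rule for exponential sums~\cite{ps}. For $\omega_1>\cdots>\omega_r$, a nonzero function $\sum_ja_je^{\omega_jv}$ has at most as many real zeros, counted with multiplicity, as there are sign changes in $a_1,\ldots,a_r$.

\subsection{Feasibility}
Here $\rho\in[1/2,1]$, and by continuity we may assume $\rho<1$. Let $\kappa=\min\{1-Z_\alpha,1-h_\alpha\}$. By symmetry, take $m=(\frac{1+x}2,\frac{1-x}2)$ with $x\in[0,1]$. Define
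\begin{align*}
\phi(x)=\log\left[\Big(\frac{1+x}2\Big)^{1+\rho}+\Big(\frac{1-x}2\Big)^{1+\rho}\right],\qquad
Q=(1-\theta)^\alpha+\theta^\alpha,\qquad r=\frac{(1-\theta)^\alpha-\theta^\alpha}{Q}\in(0,1).
\end{align*}
The left side of~\eqref{eq:feas} is $Q^{1+\rho}e^{\phi(rx)}$, and it equals $1$ at $x=1$. So we must show that
\begin{align}
\Gamma(x)=\kappa\phi(x)-\phi(rx)-(1+\rho)\log Q\ge0 .
\end{align}
At the endpoints, $\Gamma(1)=0$ and $\Gamma(0)=(1-\kappa-h_\alpha)\rho\log2\ge0$.

For $x\in(0,1]$, put
\begin{align}
\psi(x)=\frac{x\phi'(x)}{1+\rho}=1-\frac{(1+x)^\rho+(1-x)^\rho}{(1+x)^{1+\rho}+(1-x)^{1+\rho}}>0,
\qquad R(x)=\frac{\psi(rx)}{\psi(x)} .
\end{align}
Then $\Gamma'(x)=\phi'(x)(\kappa-R(x))$. Substitution gives $\psi(1)=1/2$ and $\psi(r)=(1-Z_\alpha)/2$, so $R(1)=1-Z_\alpha\ge\kappa$.

We show below that $R$ is first nondecreasing and then nonincreasing. It follows that $\{x:R(x)\ge\kappa\}$ is an interval containing $1$. Hence $\Gamma$ is first increasing and then nonincreasing, and $\Gamma\ge\min\{\Gamma(0),\Gamma(1)\}=0$, as required.

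Write $x=\tanh v$, so that $\psi=\sinh v\,\sinh\rho v/\cosh((1+\rho)v)$. Differentiating gives
\begin{align}
\eta(x):=\frac{d\log\psi}{d\log x}
=\frac{(\sinh2\rho v+\rho\sinh2v)\cosh v}{2\sinh\rho v\,\cosh((1+\rho)v)} .
\end{align}
This function is positive, and it tends to infinity as $x\to1$ because $\rho<1$. For $c>0$, the equation $\eta=c$ is equivalent to
\begin{align}
\rho\sinh3v+(1-2c)\sinh((2\rho+1)v)+(\rho+2c)\sinh v+\sinh((2\rho-1)v)=0 .
\end{align}
The frequencies satisfy $3>2\rho+1>1>2\rho-1\ge0$, and only the second coefficient can be negative. Expanded into exponentials, the left side has at most five sign changes. It is odd in $v$, so it has at most two positive zeros.

Suppose $x_1<x_2<x_3$ and $\eta(x_2)>\max\{\eta(x_1),\eta(x_3)\}$. Then some level is attained in each of $(x_1,x_2)$, $(x_2,x_3)$ and $(x_3,1)$, which is impossible. Hence there is $x_0\in[0,1)$ such that $\eta$ is nonincreasing up to $x_0$ and nondecreasing afterwards. Now
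\begin{align}
\frac{d\log R}{d\log x}=\eta(rx)-\eta(x).
\end{align}
This is nonnegative for $x\le x_0$, nonincreasing for $x_0\le x\le x_0/r$, and nonpositive for $x\ge x_0/r$. Therefore $R$ has the claimed shape.

\subsection{The Constant $c_0$}
Let $\alpha=1-1/(4\log2)=0.639\ldots$, so that $4\alpha(1-\alpha)=\alpha/\log2=c_0$. Put $y=\frac12\log\frac{1-\theta}\theta>0$. Then
\begin{align*}
I=1-\frac1{\cosh y},\qquad Z_\alpha=\frac{\cosh((2\alpha-1)y)}{\cosh y},\qquad
1-h_\alpha=\frac{\alpha\log\cosh y-\log\cosh\alpha y}{(1-\alpha)\log2}.
\end{align*}
The power series of $\cosh$ gives $\cosh((2\alpha-1)y)-1\le(2\alpha-1)^2(\cosh y-1)$. Hence $1-Z_\alpha\ge4\alpha(1-\alpha)I=c_0I$.

The remaining inequality $1-h_\alpha\ge c_0I$ says that
\begin{align}
D(y)=\frac{\alpha\log\cosh y-\log\cosh\alpha y}{\alpha(1-\alpha)}-1+\frac1{\cosh y}\ge0 .
\end{align}
We have $D(0)=0$ and $D(\infty)=(\log2)/\alpha-1>0$. Multiplying $D'(y)$ by the positive factor $2(1-\alpha)\cosh^2y\,\cosh\alpha y$ gives
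\begin{align}
-(1-\alpha)\sinh((1+\alpha)y)+\sinh((2-\alpha)y)-\sinh\alpha y-(1-\alpha)\sinh((1-\alpha)y).
\end{align}
The frequencies are listed in decreasing order, and the exponential expansion has five sign changes. The function is odd and has zero derivative at $0$, so $0$ is a zero of multiplicity at least three. It therefore has at most one positive zero, and it is negative for large $y$. Thus $D$ has no interior local minimum, and $D\ge\min\{D(0),D(\infty)\}=0$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:outer}}
\label{app:outer}
Let $\kappa\in(0,1]$ satisfy $(1-\kappa)^\ell<e_\ell$. We show that $\kappa$ is not admissible. Choose $r'$ and $r$ with $(1-\kappa)^\ell<r'<r<e_\ell$. For a matrix $\Phi\in\F_q^{M\times N}$ with $M=\lceil rN\rceil$, let $\cC_N$ be obtained from $\ker\Phi$ by repeating each symbol $\ell$ times. Take $p=1$.

Under noiseless sampling at rate $\kappa$, each group of $\ell$ copies is missed independently with probability $(1-\kappa)^\ell$. With probability tending to $1$, at most $r'N$ groups are missed. If $\Phi$ is uniformly random, the corresponding columns are then dependent with probability at most $q^{r'N-M}\to0$. So we can fix matrices $\Phi$ for which $P_e(\cC_N;\kappa,0)\to0$.

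For the noisy problem, let $V$ be uniform on $\F_q^N$, and let $Y'$ consist of $\ell$ noisy copies of each symbol. Then
\begin{align}
H(V|Y',\Phi V)\ge H(V|Y')-H(\Phi V)\ge(Ne_\ell-M)\log q .
\end{align}
Given $\Phi V$, the vector $V$ is uniform on a coset of $\ker\Phi$. The channel commutes with translations, so the left side equals $H(X|Y)$ for the code $\cC_N$. Since $|\cC_N|\le q^N$, Fano's inequality~\cite{ct} gives
\begin{align}
P_e(\cC_N;1,\theta)\ge\frac{(Ne_\ell-M)\log q-\log2}{N\log q}\longrightarrow e_\ell-r>0 .
\end{align}
Hence~\eqref{eq:adm} fails.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:group}}
\label{app:group}
By~\eqref{eq:peH}, $e_\ell\log q$ is at least the smallest error probability for estimating $V$. That probability is at least $2/q$ times the Bayes error for testing $V=0$ against $V=1$ with equal priors. By Chernoff's theorem~\cite{ct}, the $\ell$-th root of this Bayes error tends to
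\begin{align*}
\min_{0\le s\le1}\sum_yW(y|0)^sW(y|1)^{1-s}.
\end{align*}
The sum is convex in $s$ and symmetric about $1/2$, so the minimum is $Z$. This proves the first claim.

For the second claim, write $e_\ell\log q=\E[-\log\P(V|Y_1,\ldots,Y_\ell)]$. The integrand is nonnegative, so we may restrict it to two disjoint events. On both of them, the outputs $Y_1,\ldots,Y_\ell$ are required to be distinct. Given which copies are corrupted, the corrupted outputs are distinct with probability at least $1-\binom\ell2/(q-1)\ge1-\ell^2/q$.
\begin{itemize}
\item All copies are corrupted and the outputs are distinct. This has probability at least $(1-\ell^2/q)\theta^\ell$. The true symbol agrees with no output, so it has the smallest posterior probability of any symbol. That probability is at most $1/q$.
\item Exactly one copy is uncorrupted and the outputs are distinct. This has probability at least $(1-\ell^2/q)\,\ell(1-\theta)\theta^{\ell-1}$. The true symbol is one of $\ell$ symbols with equal posterior probability, which is therefore at most $1/\ell$.
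\end{itemize}
Adding the two contributions gives
\begin{align}
e_\ell\log q\ge\left(1-\frac{\ell^2}q\right)\left(\theta^\ell\log q+\ell(1-\theta)\theta^{\ell-1}\log\ell\right),
\end{align}
which is~\eqref{eq:el}.\hfill$\blacksquare$

\end{document}
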